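# Extremality for Information Combining with Quantum Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Mrs. Gerber's lemma for the noisy sum of two bits, each with arbitrary quantum side information. If the two conditional entropies add up to at most one bit, and the sum is flipped with probability $q\in[(1-1/\sqrt2)/2,\,1/2]$, then binary symmetric channels minimize its conditional entropy. Pure-state channels are extremal in the dual problem. The proof shows that every pair of binary classical-quantum channels is dominated by a random pair of free-fermion channels with the same mean capacities. For the noiseless sum, we obtain the inequality conjectured by Hirche and Reeb up to an explicit remainder. The conjecture itself is not settled here.

## I. Introduction

The binary erasure channel and the binary symmetric channel (BSC) are the extreme cases of many inequalities for classical binary input channels. Guillén i Fàbregas, Land and Martinez [1] showed this for Gallager's function $E_0$ at a given capacity, and Alsan [2] did so for channels whose $E_0$ curves share a point. For the modulo-two sum of two bits, the extremality of the BSC is Mrs. Gerber's lemma [3]. That lemma underlies the bounds on information combining [4], [5] used for iterative decoding and polar codes. All these proofs write the channel as a mixture of BSCs and apply Jensen's inequality.

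A channel with quantum outputs admits no such decomposition, and the classical lemma fails for it. Hirche and Reeb [6] conjectured the correct replacement: BSCs are extremal when the two conditional entropies add up to at most $\log 2$, and pure-state channels are extremal otherwise. They proved a weaker bound. Hirche, Guan and Tomamichel [7] solved the analogue for the Rényi entropy of order two. If one of the two channels is classical, Frenkel's integral formula [8] (see also [9]) reduces the question to the classical lemma. We know of no published sharp bound for the von Neumann entropy when both outputs are arbitrary.

This paper gives such a bound for a noisy sum. Let $X_1B_1$ and $X_2B_2$ be independent, where $X_i$ is a bit, $B_i$ is a finite dimensional quantum system, and $H(X_i|B_i)=h(p_i)$. Let $X_3$ be an independent Bernoulli($q$) variable with $(1-2q)^2\le 1/2$, which covers all $q\in[0.147,1/2]$. We prove that
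$$h(p_1)+h(p_2)\le\log2\quad\Longrightarrow\quad H(X_1\oplus X_2\oplus X_3\,|\,B_1B_2)\ \ge\ h(p_1*p_2*q).\tag{1}$$
Here $h$ is the binary entropy and $p*q=p(1-q)+q(1-p)$. BSCs give equality.

The proof regards the input bit as one generator of a Clifford algebra and repeatedly rotates two copies of each channel by $45$ degrees. Rotating two copies is a known way to prove Gaussian optimality [10], [11]. Our chain rule step resembles the fibring lemma of [12], the martingale follows Arıkan [13], and the limit is a uniform version of Hudson's fermionic central limit theorem [14]. The limiting channels are fermionic Gaussian states in the sense of [15], and we call them Majorana channels. Multi-qubit channels are also known to be optimal in a related one-channel problem, the trade-off between capacity and the error of the pretty good measurement [16].

Section II sets up the representation of a channel. Section III states the main theorem and its corollaries, followed by the lemmas and the proof. Section IV concludes, and the appendices contain the longer computations.

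## II. Preliminaries

### A. Definition of the Combining Operation

Logarithms are natural, and all spaces are finite dimensional. A channel $W$ is a pair of density matrices $(\rho_0,\rho_1)$. Its capacity $I(W)$ is the Holevo information under the uniform input. The channel $W\boxplus W'$ maps $x$ to $\frac12\sum_u\rho_{x\oplus u}\otimes\rho'_u$.

A bit $X$ with law $P$ and side information states $\rho_x$ defines the symmetric channel $x\mapsto\bigoplus_uP(x\oplus u)\rho_{x\oplus u}$. This amounts to adding a known uniform bit to $X$. Its capacity is $\log2-H(X|B)$, and sums of independent bits correspond to $\boxplus$. It therefore suffices to study channels of this form.

Let $C(c)=\log2-h\big((1-\sqrt c)/2\big)$, the capacity of a BSC with $(1-2p)^2=c$. Define $\psi$ by $\psi(C(c_1),C(c_2))=C(c_1c_2)$, and put
$$L(I_1,I_2)=\begin{cases}\psi(I_1,I_2),&I_1+I_2\ge\log2,\\ I_1+I_2-\log2+\psi(\log2-I_1,\log2-I_2),&I_1+I_2\le\log2.\end{cases}$$
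The function $L$ is continuous. The conjecture of [6] reads $I(W_1\boxplus W_2)\le L(I(W_1),I(W_2))$.

### B. Description of a Channel in a Clifford Algebra

For a real Euclidean space $V$, let $\mathrm{Cl}(V)$ be the complex algebra generated by the vectors $v\in V$, with $v^*=v$ and $v^2=|v|^2$. Let $\tau$ be its canonical normalized trace. The monomials in an orthonormal basis of $V$ are orthonormal for $\langle X,Y\rangle=\tau(X^*Y)$. For $\Omega\ge0$, put $N(\Omega)=\tau(\Omega\log\Omega)$. We use three standard properties.

- Orthogonal maps of $V$ induce trace-preserving automorphisms. The map $-1$ induces the grading into even and odd elements.
- Over orthogonal subspaces, odd elements anticommute, even elements commute with everything, and $\tau$ factorizes.
- The orthogonal projection $E$ onto a unital $*$-subalgebra is completely positive and trace preserving. The relative entropy between a state $\Omega$ and $E\Omega$ is $N(\Omega)-N(E\Omega)$.

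The algebra $\mathrm{Cl}(\mathbb R^{2k+1})$ is a sum of two copies of the $2^k\times2^k$ matrices, and the grading exchanges them. After padding with zeros, each of the symmetric channels above thus has outputs $\sigma\pm\Delta$ in some $\mathrm{Cl}(B)$, where
$$\sigma\text{ is even},\qquad\Delta\text{ is odd},\qquad\tau(\sigma)=1,\qquad-\sigma\le\Delta\le\sigma .$$
From now on a channel is any such pair $W=(\sigma,\Delta)$. Combining $W$ with a BSC of crossover $q\le1/2$ gives $W_x=(\sigma,x\Delta)$, where $x=1-2q$.

Adjoin a unit vector $\gamma\perp B$, called the *wire*. The map $v\mapsto i\gamma v$ is a trace-preserving isomorphism from $\mathrm{Cl}(B)$ onto the even part of $\mathrm{Cl}(\mathbb R\gamma\oplus B)$. Hence channels correspond to even states
$$\Omega=\sigma+i\gamma\Delta,\qquad\text{and}\qquad I(W)=N(\Omega)-N(\sigma).\tag{2}$$

Place two channels on orthogonal spaces and let $m=i\gamma_1\gamma_2$. The two isomorphisms send $\sigma_1\otimes\sigma_2+\Delta_1\otimes\Delta_2$ to $\sigma_1\sigma_2-im\Delta_1\Delta_2$. This is the projection of $\Omega_1\Omega_2$ onto the algebra generated by $m$ and $B=B_1\oplus B_2$. Write $N[\,\cdot\,]$ for $N$ of the projection of the joint state onto the algebra generated by the listed objects. Then
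$$I(W_1\boxplus W_2)=N[m,B]-N[B]=N(\sigma_1\sigma_2\pm i\Delta_1\Delta_2)-N(\sigma_1\sigma_2).\tag{3}$$

### C. Two Curves Attached to a Channel

Throughout, $s=b^2$ with $|b|<1$. For a function $y(s)$ with values in $[0,1]$, define
$$\mathcal I(y)=\int-\log(1-sy)\,d\nu,\qquad d\nu=\frac{db}{2b^2}\ \text{ on }0<b<1.$$
Expanding in series gives $\mathcal I(c)=\sum_{k\ge1}\frac{c^k}{2k(2k-1)}=C(c)$ for constant $c$.

**Definition 1.** A *Majorana curve* is a finite sum $y(s)=\sum_j\mu_j/(1-sa_j^2)$ with $\mu_j\ge0$, $0\le a_j<1$ and $y(1)\le1$.

For $A,A'\ge0$, let $M_{A,A'}X=\frac{1+b}2AX+\frac{1-b}2XA'$. We use the quadratic forms of [17],
$$Q_{A,A'}(D)=\langle D,M_{A,A'}^{-1}D\rangle=\sup_X\big\{2\operatorname{Re}\langle X,D\rangle-\langle X,M_{A,A'}X\rangle\big\}.\tag{4}$$
The *lower curve* $y_W$ and the *upper curve* $\bar y_W$ of a channel are defined by
$$y_W=Q_{\sigma,\sigma}(\Delta),\qquad J_W=Q_{\sigma+\Delta,\,\sigma-\Delta}(\Delta),\qquad\bar y_W=\frac{J_W}{1+sJ_W}.$$

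**Lemma 1.** *Both $y_W$ and $\bar y_W$ are Majorana curves, and $y_W\le\bar y_W$. For each $b\in(0,1)$ there is a random variable $\zeta\in[-1,1]$ such that, for all $x\in[0,1]$,*
$$sy_W=\mathbb E\,\zeta^2,\qquad\frac1{1-s\bar y_{W_x}}=\mathbb E\,\frac1{1-x^2\zeta^2},\qquad I(W)=\int\mathbb E\big[-\log(1-\zeta^2)\big]\,d\nu.\tag{5}$$

The proof is in Appendix I. We also record an elementary fact.

**Fact 1.** For a random variable $U\in[0,1]$, the ratio $\mathbb E\frac U{1-tU}\big/\mathbb E\frac1{1-tU}$ is nondecreasing in $t\in[0,1)$. Indeed, its derivative is the covariance of $U$ and $U/(1-tU)$ under the tilted law.

### D. Facts about Majorana Channels

Given a Majorana curve $y$, take orthonormal vectors $\beta_j,\beta_j'$. The *Majorana channel* $G_y$ is defined by
$$\sigma=\prod_j(1+ia_j\beta_j\beta_j'),\qquad\Delta=\sum_j\sqrt{\mu_j}\,\beta_j\prod_{k\ne j}(1+ia_k\beta_k\beta_k').\tag{6}$$
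A single term with $a=0$ gives a BSC. A single term with $\mu=1-a^2$ gives a pure-state channel.

**Lemma 2.** *The pair (6) is a channel, and both of its curves equal $y$. Moreover,*
$$I(G_y)=\mathcal I(y),\qquad I(G_{y_1}\boxplus G_{y_2})=\mathcal I(y_1y_2).$$

This is also proved in Appendix I.

## III. Extremality Results

**Theorem 1.** *Let $W_1,W_2$ be arbitrary channels with capacities $I_1,I_2$, lower curves $\underline y_1,\underline y_2$ and upper curves $\bar y_1,\bar y_2$.*

*(Part 1) If $BSC$ has crossover probability $q$ with $(1-2q)^2\le1/2$, then*
$$I(W_1\boxplus W_2\boxplus BSC)\le\psi\big(L(I_1,I_2),\,I(BSC)\big).\tag{7}$$
*If also $I_1+I_2\ge\log2$, equality holds when $W_1$ and $W_2$ are BSCs.*

*(Part 2) Without noise,*
$$I(W_1\boxplus W_2)\le L(I_1,I_2)+R,\tag{8}$$
*where $R=\mathcal I(\bar y_1\bar y_2)-\mathcal I(\bar y_1\underline y_2)-\mathcal I(\underline y_1\bar y_2)+\mathcal I(\underline y_1\underline y_2)$.*

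*(Part 3) There are Majorana curves $y_1^\omega,y_2^\omega$, indexed by finite binary words $\omega$, with $\underline y_i\le y_i^\omega\le\bar y_i$. For $\omega$ uniform on $\{0,1\}^n$, they satisfy*
$$\lim_{n\to\infty}\mathbb E\,\mathcal I(y_i^\omega)=I_i,\qquad\lim_{n\to\infty}\mathbb E\,\mathcal I(y_1^\omega y_2^\omega)\ge I(W_1\boxplus W_2).\tag{9}$$

**Remark 1.** By Section II-A, Part 1 contains (1). The entropy condition in (1) cannot simply be dropped. Take two equal pure-state channels with small $\mu$, and fix $x=1-2q>0$. By Lemma 2, the left side of (7) is $\mathcal I(x^2y^2)\ge\frac{x^2}2\int_0^1y^2\,db\ge x^2\mu/4$. Two BSCs with the same capacities give only $O(\mu^2\log^2\mu)$.

**Remark 2.** Let $\delta_i=\log\frac{1-s\underline y_i}{1-s\bar y_i}$, which is zero for a Majorana channel. The mixed derivative of $-\log(1-sy_1y_2)$ in $y_1,y_2$ lies between $0$ and $s/((1-sy_1)(1-sy_2))$. Hence $0\le R\le\int\delta_1\delta_2\,d\nu/s$. A violation of the conjecture would thus be at most of the order of the product of the two deviations from the Majorana form.

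**Corollary 1.** *Let $X_1,X_2$ be uniform bits that differ with probability $q$, where $(1-2q)^2\le1/2$. Send them through symmetric channels with given capacities $I_1+I_2\ge\log2$ and quantum outputs $B_1,B_2$. Then $I(B_1;B_2)$ is largest when both channels are BSCs.*

*Proof.* The output state is $\sigma_1\otimes\sigma_2+(1-2q)\Delta_1\otimes\Delta_2$, so $I(B_1;B_2)$ is the left side of (7). ∎

Let $W\circledast W'$ be the channel $x\mapsto\rho_x\otimes\rho'_x$. Let $P_q$ be the pure-state channel with overlap $|1-2q|$, whose capacity is $h(q)$.

**Corollary 2.** *Suppose $I(W_i)=h(p_i)$, $h(p_1)+h(p_2)\le\log2$ and $(1-2q)^2\le1/2$. Then*
$$I(W_1\circledast W_2\circledast P_q)\ge h(p_1*p_2*q),$$
*with equality when $W_1,W_2$ are pure-state channels.*

*Proof.* By [18] (see also [6]), every channel has a dual $W^\perp$ with $I(W)+I(W^\perp)=\log2$. Moreover, $(W\circledast W')^\perp$ is equivalent to $W^\perp\boxplus W'^\perp$, and $P_q^\perp$ is equivalent to the BSC with crossover $q$. Apply Part 1 to $W_1^\perp$ and $W_2^\perp$. ∎

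### A. Convexity Lemmas

Define the dual curve $y^\perp=(1-y)/(1-sy)$. Then
$$(1-sy)(1-sy^\perp)=1-s,\qquad\mathcal I(y)+\mathcal I(y^\perp)=\log2.\tag{10}$$
Call a smooth function $y:(0,1)\to[0,1]$ *admissible* if $y$ and $y^\perp$ are both nondecreasing. The *mean* $v$ of a finite random family $y^\omega$ is defined by $\log(1-sv)=\mathbb E\log(1-sy^\omega)$. Thus $\mathcal I(v)=\mathbb E\,\mathcal I(y^\omega)$.

**Lemma 3.**

*(a) Majorana curves are admissible.*

*(b) The mean $v$ of admissible curves is admissible. For each $s$ and each $t\in[0,1]$, we have $\mathbb E[-\log(1-sty^\omega)]\le-\log(1-stv)$.*

*(c) If $y$ is nondecreasing and $t\in[0,1]$ is a constant, then $\mathcal I(ty)\le\psi(\mathcal I(y),C(t))$.*

**Lemma 4.** *Admissible curves satisfy $\mathcal I(y_1y_2)\le L(\mathcal I(y_1),\mathcal I(y_2))$.*

These lemmas are proved in Appendices II and III. The next one is the only place where the noise level matters.

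**Lemma 5.** *For every channel $W$ there is a Majorana curve $u$ with $\mathcal I(u)=I(W)$, such that $\bar y_{W_x}\le x^2u$ whenever $x^2\le1/2$.*

*Proof.* By (5),
$$\frac{s\,\bar y_{W_x}}{x^2}=\mathbb E\frac{\zeta^2}{1-x^2\zeta^2}\Big/\mathbb E\frac1{1-x^2\zeta^2},$$
which is nondecreasing in $x^2$ by Fact 1. So $\bar y_{W_x}\le x^2u_0$ for $x^2\le1/2$, where $u_0=2\bar y_{W_{1/\sqrt2}}$.

Put $\theta=\mathbb E[\zeta^2/(2-\zeta^2)]\le1$. Then $su_0=2\theta/(1+\theta)\le1$. Letting $s\to1$ gives $u_0(1)\le1$, so $u_0$ is a Majorana curve. By the convexity of $\operatorname{artanh}$ on $[0,1)$,
$$-\log(1-su_0)=2\operatorname{artanh}\theta\le\mathbb E\Big[2\operatorname{artanh}\frac{\zeta^2}{2-\zeta^2}\Big]=\mathbb E\big[-\log(1-\zeta^2)\big].$$
Integrating gives $\mathcal I(u_0)\le I(W)$. Finally, $u=t+(1-t)u_0\ge u_0$ is a Majorana curve for every $t\in[0,1]$, and some $t$ gives $\mathcal I(u)=I(W)$. ∎

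### B. Doubling Lemmas

Take two copies $\Omega^a,\Omega^b$ of a channel $W$, and put $\gamma^\pm=(\gamma^a\pm\gamma^b)/\sqrt2$. The state $\Omega^a\Omega^b$ defines two new channels.

- $W^0$ has wire $\gamma^+$ and output space $B^a\oplus B^b$. The vector $\gamma^-$ is discarded.
- $W^1$ has wire $\gamma^-$ and output space $\mathbb R\gamma^+\oplus B^a\oplus B^b$.

Explicitly,
$$W^0=\Big(\sigma^a\sigma^b,\ \frac{\Delta^a\sigma^b+\sigma^a\Delta^b}{\sqrt2}\Big).\tag{11}$$

**Lemma 6.**

*(a) $I(W^0)+I(W^1)=2I(W)$.*

*(b) $I(W_1^0\boxplus W_2^0)+I(W_1^1\boxplus W_2^1)\ge2I(W_1\boxplus W_2)$.*

*(c) $y_W\le y_{W^j}\le\bar y_{W^j}\le\bar y_W$ for $j=0,1$.*

*Proof.* (a) Let $B=B^a\oplus B^b$. By (2), the two capacities are $N[\gamma^+,B]-N[B]$ and $N[\gamma^-,\gamma^+,B]-N[\gamma^+,B]$. Their sum is $2N(\Omega)-2N(\sigma)$.

(b) Now let $\Omega=\Omega_1^a\Omega_1^b\Omega_2^a\Omega_2^b$, and let $B$ be the sum of the four output spaces. Put $m^r=i\gamma_1^r\gamma_2^r$ for $r\in\{a,b,+,-\}$. Then
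$$N[m^+,m^-,B]=\frac14\sum_{\epsilon,\epsilon'=\pm1}N(\Omega_{\epsilon\epsilon'}),$$
where $\Omega_{\epsilon\epsilon'}$ is the projection of $\Omega(1+\epsilon m^+)(1+\epsilon'm^-)$ onto $\mathrm{Cl}(B)$.

We claim that the four terms are equal. We have $m^++m^-=m^a+m^b$, and squaring gives $m^+m^-=m^am^b$. Hence
$$(1+\epsilon m^+)(1+\epsilon m^-)=(1+\epsilon m^a)(1+\epsilon m^b).$$
So $\Omega_{\epsilon\epsilon}$ is a product of two copies of $\sigma_1\sigma_2-i\epsilon\Delta_1\Delta_2$.

Next, exchange the two copies of $W_1$ and leave those of $W_2$ in place. This automorphism fixes $\Omega$ and $m^+$, preserves $\mathrm{Cl}(B)$, and sends $m^-$ to $-m^-$. Thus $N(\Omega_{\epsilon,-\epsilon})=N(\Omega_{\epsilon\epsilon})$. By (3), the claim follows, and
$$N[m^+,m^-,B]-N[B]=2I(W_1\boxplus W_2).\tag{12}$$

Applying (3) to the new channels gives
$$\begin{aligned}I(W_1^0\boxplus W_2^0)&=N[m^+,B]-N[B],\\ I(W_1^1\boxplus W_2^1)&=N[m^-,\gamma_1^+,\gamma_2^+,B]-N[\gamma_1^+,\gamma_2^+,B].\end{aligned}$$
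The last difference is a relative entropy. Project both of its arguments onto the algebra generated by $m^+,m^-,B$. All the algebras here are spanned by monomials in the rotated basis, so their projections commute. The data processing inequality therefore gives
$$I(W_1^1\boxplus W_2^1)\ge N[m^+,m^-,B]-N[m^+,B].$$
Adding and using (12) proves (b).

(c) Let $T$ be an odd solution of $M_{\sigma,\sigma}T=\Delta$. Then $(T^a+T^b)/\sqrt2$ solves the corresponding equation for (11). In its inner product with the odd element of (11), the cross terms vanish by parity. So $y_{W^0}=y_W$.

For the upper curve, put $D=\frac12(\gamma\Omega-\Omega\gamma)=i\Delta$. We have $\gamma\Omega\gamma=\sigma-i\gamma\Delta$ and $D\gamma=-i\gamma\Delta$. Right multiplication by $\gamma$ and the isomorphism of Section II-B therefore give
$$J_W=Q_{\Omega,\Omega}(D).$$
Let $X$ be an odd solution of $M_{\Omega,\Omega}X=D$. For $W^1$, the element $D$ becomes $(D^a\Omega^b-\Omega^aD^b)/\sqrt2$, and the solution is $(X^a-X^b)/\sqrt2$. As before, the cross terms vanish, so $J_{W^1}=J_W$.

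Discarding $\gamma^+$ from $W^1$ gives $W^0$, up to the sign change of $B^b$. Discarding restricts the supremum in (4) to a subalgebra. Hence $y_{W^0}\le y_{W^1}$ and $J_{W^0}\le J_{W^1}$. Together with Lemma 1, this proves (c). ∎

For a binary word $\omega$, let $W^\omega$ be the result of applying these operations in order. The next lemma is proved in Appendix IV.

**Lemma 7.** *There are numbers $\varepsilon_l\to0$, independent of the channels and their dimensions, such that*
$$\big|I(W_1^{0^l}\boxplus W_2^{0^l})-\mathcal I(y_{W_1}y_{W_2})\big|\le\varepsilon_l,\qquad\big|I(W^{0^l})-\mathcal I(y_W)\big|\le\varepsilon_l.$$

### C. Proof of Theorem 1

We begin with Part 3, from which the other two parts follow. Let $y_i^\omega$ be the lower curve of $W_i^\omega$. The bounds $\underline y_i\le y_i^\omega\le\bar y_i$ follow from Lemma 6(c).

Let $\omega$ consist of the first $n$ of a sequence of fair bits, and put $S_n=S(\omega)=I(W_1^\omega\boxplus W_2^\omega)$. By Lemma 6(b), $S_n$ is a bounded submartingale, so it converges in $L^1$. The next $l$ bits are all zero with probability $2^{-l}$. Hence, for fixed $l$,
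$$\mathbb E\,|S(\omega0^l)-S(\omega)|\le2^l\,\mathbb E\,|S_{n+l}-S_n|\longrightarrow0\qquad(n\to\infty).$$
By Lemma 7, $\limsup_n\mathbb E\,|S_n-\mathcal I(y_1^\omega y_2^\omega)|\le\varepsilon_l$ for every $l$. So
$$\lim_n\mathbb E\,\mathcal I(y_1^\omega y_2^\omega)=\lim_n\mathbb E\,S_n\ge S_0.$$
By Lemma 6(a), $I(W_i^\omega)$ is a bounded martingale. The same argument gives $\mathbb E\,\mathcal I(y_i^\omega)\to I_i$, which completes (9).

For Part 1, let $x=|1-2q|$, and apply Part 3 to the pair $((W_1)_x,W_2)$. Let $u$ be the curve that Lemma 5 assigns to $W_1$, so that $y_1^\omega\le x^2u$ for all $\omega$. Let $v_n$ be the mean of the curves $y_2^\omega$, $\omega\in\{0,1\}^n$. Lemmas 3 and 4 give
$$\begin{aligned}\mathbb E\,\mathcal I(y_1^\omega y_2^\omega)&\le\mathbb E\,\mathcal I(x^2u\,y_2^\omega)\le\mathcal I(x^2uv_n)\\&\le\psi\big(\mathcal I(uv_n),C(x^2)\big)\le\psi\big(L(I_1,\mathcal I(v_n)),C(x^2)\big).\end{aligned}$$
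Since $\mathcal I(v_n)\to I_2$, inequality (7) follows by continuity. The case of equality is the definition of $\psi$.

For Part 2, apply Part 3 to $(W_1,W_2)$. Fix $n$ and $s$, let $v_i$ be the mean of the curves $y_i^\omega$, and write $F(y,y')=-\log(1-syy')$. The mixed derivative of $F$ is nonnegative, so
$$F(y_1^\omega,y_2^\omega)\le F(y_1^\omega,\underline y_2)+F(\bar y_1,y_2^\omega)-F(\bar y_1,\underline y_2).$$
By Lemma 3(b), the expectation of the right side is at most
$$F(v_1,\underline y_2)+F(\bar y_1,v_2)-F(\bar y_1,\underline y_2).$$
This equals $F(v_1,v_2)$ plus the integral of the mixed derivative over $[v_1,\bar y_1]\times[\underline y_2,v_2]$. Enlarge this rectangle to $[\underline y_1,\bar y_1]\times[\underline y_2,\bar y_2]$ and integrate against $\nu$. With Lemma 4, we get
$$\mathbb E\,\mathcal I(y_1^\omega y_2^\omega)\le\mathcal I(v_1v_2)+R\le L(\mathcal I(v_1),\mathcal I(v_2))+R.$$
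Letting $n\to\infty$ proves (8). ∎

### D. Interpretation of the Extremality Results

BSCs are the curves with $y$ constant, and pure-state channels are the curves with $y^\perp$ constant. An admissible curve rises at a rate between these two. This is why exactly these two families appear in $L$.

Part 3 takes the place of the classical decomposition into BSCs. Unlike that decomposition, it uses one random index for both channels. The functional $\mathcal I(y_1y_2)$ is concave under taking means of either curve, but not of both at once. Noise lets us replace all the curves of the first channel by a single curve of the correct capacity. Without noise, the common index costs the remainder $R$.

## IV. Conclusions

We have shown that BSCs are exactly extremal for the noisy sum of two bits with arbitrary quantum side information, throughout the range of entropies in which Hirche and Reeb conjectured them to be extremal. The dual statement holds for pure-state channels. Both results require $(1-2q)^2\le1/2$. We have not removed this condition, nor the remainder in (8), so the noiseless conjecture remains open for general pairs.

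## Appendices

The first appendix proves Lemmas 1 and 2. The other three prove Lemmas 3, 4 and 7.

### Appendix I

*Proof of Lemma 1.* Write $\sigma=\sum_j\lambda_jP_j$ with $\lambda_j>0$, and let $P=\sum_jP_j$. Since $-\sigma\le\Delta\le\sigma$, we have $\Delta=\sigma^{1/2}K\sigma^{1/2}$ for an odd self-adjoint contraction $K=PKP$. The blocks $P_j\Delta P_k$ are eigenvectors of $M_{\sigma,\sigma}$. Hence
$$y_W=\int\frac{d\mu_W(a)}{1+ba},\tag{13}$$
where $\mu_W$ has mass $2\tau(P_j\Delta P_k\Delta)/(\lambda_j+\lambda_k)$ at $a=(\lambda_j-\lambda_k)/(\lambda_j+\lambda_k)$. This measure is symmetric, and $y_W(1)=\tau(\sigma K^2)\le1$. So $y_W$ is a Majorana curve.

Next take spectral decompositions $\sigma+\Delta=\sum_jp_j\Pi_j$ and $\sigma-\Delta=\sum_kq_k\Pi'_k$. Let $Z$ equal $(p_j-q_k)/(p_j+q_k)$ with probability $\tau(\Pi_j\Pi'_k)(p_j+q_k)/2$. This is the construction of Nussbaum and Szkoła [19]; for a classical channel, $|Z|$ is the variable used in [2]. The grading shows that $Z$ is symmetric. The same block computation gives
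$$J_W=\mathbb E\frac{Z^2}{1+bZ}=\mathbb E\frac{Z^2}{1-sZ^2},\qquad\frac1{1-s\bar y_W}=1+sJ_W=\mathbb E\frac1{1+bZ}.\tag{14}$$

Write the last expectation as $\langle e,(1+b\Gamma)^{-1}e\rangle$, where $\Gamma$ is a diagonal contraction and $e$ is a unit vector with $\langle e,\Gamma e\rangle=0$. Let $\Gamma'$ be the compression of $\Gamma$ to $e^\perp$. The Schur complement formula gives
$$\bar y_W=\langle\Gamma e,(1+b\Gamma')^{-1}\Gamma e\rangle.$$
This function is even in $b$, so it equals $\sum_j\mu_j/(1-sa_j^2)$ with $\mu_j>0$ and $0\le a_j\le1$. Since $s\bar y_W<1$ for $s<1$, no $a_j$ equals $1$, and $\bar y_W(1)\le1$. So $\bar y_W$ is a Majorana curve.

To construct $\zeta$, work in $P\,\mathrm{Cl}(B)P$, where $M=M_{\sigma,\sigma}$ is positive definite. Put $HX=\frac{1+b}2\Delta X-\frac{1-b}2X\Delta$. Then
$$M_{\sigma+x\Delta,\,\sigma-x\Delta}=M+xH\ge0\qquad(|x|\le1).$$
So $M^{-1}H$ is a self-adjoint contraction for the inner product $\langle\cdot,M\,\cdot\rangle$. Let $\zeta$ follow its spectral law in the unit vector $P$. The grading fixes $P$, commutes with $M$ and anticommutes with $H$, so $\zeta$ is symmetric. Since $HP=b\Delta$,
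$$sy_W=\mathbb E\,\zeta^2,\qquad sJ_{W_x}=\mathbb E\frac{x^2\zeta^2}{1+x\zeta}=\mathbb E\frac{x^2\zeta^2}{1-x^2\zeta^2}.\tag{15}$$
These are the first two identities in (5). Jensen's inequality then gives $y_W\le\bar y_W$.

Finally, let $0<x<1$ and $\rho_\pm=\sigma\pm x\Delta$, and let $Z_x$ be the variable $Z$ of $W_x$. By (14),
$$x\frac{d}{dx}I(W_x)=\frac14\tau\big((\rho_+-\rho_-)(\log\rho_+-\log\rho_-)\big)=\mathbb E[Z_x\operatorname{artanh}Z_x]=\int_0^1J_{W_x}\,db.$$
Insert (15), divide by $x$, and integrate over $x\in(0,1)$. This gives the third identity in (5). ∎

*Proof of Lemma 2.* Identify $\mathrm{Cl}(V)$ linearly with the exterior algebra by matching monomials in an orthonormal basis $(e_j)$. The identification does not depend on the basis. For a real antisymmetric matrix $A$, let $\Omega_A$ be the exterior exponential of $i\sum_{j<k}A_{jk}\,e_j\wedge e_k$.

In a suitable basis, $\Omega_A=\prod_j(1+iz_je_{2j-1}e_{2j})$, where $\pm z_j$ are the nonzero eigenvalues of $iA$. So $\Omega_A$ is a state when $\|A\|\le1$, and then
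$$N(\Omega_A)=\sum_jC(z_j^2)=\int-\log\det(1+ibA)\,d\nu.\tag{16}$$

In (6) we have $\sigma=\Omega_A$ for a block diagonal $A$, and $\Delta=w\wedge\sigma$ with $w=\sum_j\sqrt{\mu_j}\beta_j$. Also $w^T(1+ibA)^{-1}w=y(s)$. The elements $\sigma+i\gamma\Delta$ and $\sigma_1\sigma_2+i\Delta_1\Delta_2$ are exterior exponentials with matrices
$$\begin{pmatrix}0&w^T\\-w&A\end{pmatrix},\qquad\begin{pmatrix}A_1&w_1w_2^T\\-w_2w_1^T&A_2\end{pmatrix}.$$
By the Schur complement formula, their off-diagonal blocks multiply the determinant in (16) by $1-sy$ and $1-sy_1y_2$, respectively. The determinants are thus positive for $0\le b<1$, so both matrices have norm at most one. Hence (6) is a channel, and the two capacity formulas follow from (2), (3) and (16).

The equation $M_{\sigma,\sigma}T=\Delta$ is solved by
$$T=\sum_j\sqrt{\mu_j}\,\frac{(1-iba_j\beta_j\beta_j')\beta_j}{1-sa_j^2},$$
and $\langle T,\Delta\rangle=y$. So the lower curve is $y$. Comparing $I(G_y)=\mathcal I(y)$ with (5), we see that equality holds in Jensen's inequality for almost every $b$. Thus $\zeta^2$ is deterministic for those $b$, and by continuity the upper curve is also $y$. ∎

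### Appendix II

*Proof of Lemma 3.* (a) Let $U$ equal $a_j^2$ with probability $\mu_j/(1-a_j^2)$, and equal $1$ with the remaining probability $1-y(1)$. Then $y=\mathbb E\frac{1-U}{1-sU}$, which is nondecreasing. Moreover,
$$1-y=(1-s)\,\mathbb E\frac U{1-sU},\qquad1-sy=(1-s)\,\mathbb E\frac1{1-sU}.$$
By Fact 1, $y^\perp$ is nondecreasing.

(b) Put $\ell=-\log(1-sy)$. Then $y$ is nondecreasing exactly when $s\,d\ell/ds\ge e^\ell-1$. By the convexity of the exponential, this condition is preserved when $\ell$ is averaged. By (10), the dual of the mean is the mean of the duals. So the mean is admissible. The inequality is Jensen's, since
$$-\log(1-sty)=-\log(1-t+te^{-\ell})$$
is concave in $\ell$.

(c) Choose $c$ with $C(c)=\mathcal I(y)$, and let $\ell_c=-\log(1-sc)$. The same concavity gives
$$-\log(1-sty)\le-\log(1-stc)+p(s)(\ell-\ell_c),\qquad p(s)=\frac{t(1-sc)}{1-stc}.$$
The function $p$ is nonincreasing. The difference $\ell-\ell_c$ is nonpositive before some point $s_0$ and nonnegative after it. Hence $\int p\,(\ell-\ell_c)\,d\nu\le p(s_0)\int(\ell-\ell_c)\,d\nu=0$, and $\mathcal I(ty)\le C(tc)$. ∎

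### Appendix III

*Proof of Lemma 4.* Put $I_i=\mathcal I(y_i)$. If $I_i$ is $0$ or $\log2$, then $y_i$ is identically $0$ or $1$, and the claim is immediate. Otherwise $I_i=C(c_i)$ with $0<c_i<1$.

Suppose first that $I_1+I_2\ge\log2$. For $\{i,j\}=\{1,2\}$, define
$$\pi_i=\frac{1-c_i}{2-c_1-c_2},\qquad X_i=\frac{1-sy_i}{1-sc_i},\qquad k_i=\frac{1-sc_j}{1-sc_1c_2},$$
$$P_i=\frac{s\,k_i\,(y_i-c_i)(y_j^\perp-c_i)}{1-sc_i}.$$
Then
$$\frac{1-sy_1y_2}{1-sc_1c_2}=\pi_2X_2(1+P_1)+\pi_1X_1(1+P_2).\tag{17}$$
To check this, note that both sides are affine in each of $y_1$ and $y_2$. They agree at the four points of $\{0,c_1\}\times\{0,c_2\}$, as one sees using $\pi_1+\pi_2=1$ and $\pi_2(1-c_1)=\pi_1(1-c_2)$.

We claim that $1+P_i>0$ and
$$\int\log(1+P_i)\,d\nu\ge0.\tag{18}$$
Write $c=c_i$ and $k=k_i$, and let $z,z'$ denote the curves $y_i,y_j^\perp$ in either order. The function $k$ is nonincreasing with values in $(0,1]$. Both curves are nondecreasing. By (10) and $I_1+I_2\ge\log2$, both have $\mathcal I$-value at most $C(c)$.

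By monotonicity, the sets $\{z>c>z'\}$ and $\{z<c<z'\}$ cannot both be nonempty. Order the curves so that the second is empty. Let $\eta\in[0,1]$ be the supremum of $k\,(c-z')_+$ over $\{z>c\}$, with $\eta=0$ if this set is empty.

- Where $z>c$, we have $k(z'-c)\ge-\eta$ by definition.
- Where $z<c$, we have $z'\le c$, and the point lies to the left of $\{z>c\}$. Since $k\,(c-z')_+$ is nonincreasing, $k(z'-c)\le-\eta$.

Put $X=(1-sz)/(1-sc)$, so that $P_i=(1-X)\,k\,(z'-c)$. In all cases,
$$1+P_i\ge1-\eta+\eta X\ge X^\eta .$$
Since $\int\log X\,d\nu=C(c)-\mathcal I(z)\ge0$, this proves (18).

Now take logarithms in (17), use the concavity of the logarithm, and integrate. By (18) and $\int\log X_i\,d\nu=0$, we obtain $C(c_1c_2)-\mathcal I(y_1y_2)\ge0$, as required.

If $I_1+I_2\le\log2$, apply what has just been proved to the admissible curves $y_1^\perp,y_2^\perp$. The identity
$$(1-sy_1^\perp y_2^\perp)(1-sy_1)(1-sy_2)=(1-s)(1-sy_1y_2)$$
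gives $\mathcal I(y_1y_2)=I_1+I_2-\log2+\mathcal I(y_1^\perp y_2^\perp)\le L(I_1,I_2)$. ∎

### Appendix IV

*Proof of Lemma 7.* We expand the capacity in a series that converges uniformly over all channels, and then treat each term.

For $\lambda\ge0$,
$$\lambda\log\lambda=\lambda+\int_0^\infty\Big(\log\frac t{\lambda+t}+\frac\lambda{1+t}\Big)dt.$$
Apply this to $\sigma$ and $\sigma\pm\Delta$, and expand the logarithms of the determinants. With $K$ as in Appendix I,
$$I(W)=\sum_{k\ge1}\frac{T_k(W)}{2k},\qquad T_k(W)=\int_0^\infty\tau\Big[\Big(\frac\sigma{\sigma+t}K\Big)^{2k}\Big]dt.\tag{19}$$
Hölder's inequality and $\|K\|\le1$ give
$$0\le T_k(W)\le\int_0^\infty\tau\Big[\Big(\frac\sigma{\sigma+t}\Big)^{2k}\Big]dt=\frac1{2k-1}.$$
So (19) converges uniformly. The same expansion holds for $W_1\boxplus W_2$, with $\sigma_1\otimes\sigma_2$ and $K_1\otimes K_2$.

Fix $k$ and let $d=2k$. The function $\phi(u)=e^{(1-1/d)u}/(1+e^u)$ is a Schwartz function. For $\lambda_j>0$, the substitution $t=e^v$ and Fourier inversion give
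$$\int_0^\infty\prod_{j=1}^d\frac{\lambda_j}{\lambda_j+t}\,dt=\prod_j\lambda_j^{1/d}\int\prod_j\phi(\log\lambda_j-v)\,dv=\int\kappa_k(\theta)\prod_j\lambda_j^{1/d+i\theta_j}\,d\theta.$$
The last integral is over the hyperplane $\sum_j\theta_j=0$. The kernel $\kappa_k$ is a constant multiple of $\prod_j\hat\phi(\theta_j)$, so it is integrable. Consequently,
$$T_k(W_1\boxplus W_2)=\int\kappa_k\,F_{W_1}F_{W_2}\,d\theta,\qquad F_W(\theta)=\tau\Big(\prod_{j=1}^d\sigma^{1/d+i\theta_j}K\Big),\tag{20}$$
where powers are taken on the support of $\sigma$. By Hölder's inequality, $|F_W|\le1$.

Let $n=2^l$. By (11), $W^{0^l}$ has mean output $\prod_{r=1}^n\sigma^{(r)}$. On the support of this element, its operator $K$ is $n^{-1/2}\sum_rK^{(r)}$. Substituting in (20) gives $n^{-k}$ times a sum over $(r_1,\dots,r_d)$.

Each term is, up to a permutation sign, a product of traces over the single copies. Each of these traces has modulus at most one, again by Hölder's inequality. A term vanishes unless every copy occurs an even number of times. Only $O_k(n^{k-1})$ terms involve fewer than $k$ distinct copies. The remaining terms correspond to pairings of $\{1,\dots,d\}$, each counted $n(n-1)\cdots(n-k+1)$ times. Thus, uniformly in $W$ and $\theta$,
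$$F_{W^{0^l}}(\theta)=\sum_{\text{pairings }\Pi}\operatorname{sgn}(\Pi)\prod_{\{j<j'\}\in\Pi}c_W(z_{jj'})+O_k(1/n).\tag{21}$$
Here $z_{jj'}=\sum_{j<r\le j'}(1/d+i\theta_r)$, and
$$c_W(z)=\tau(\sigma^zK\sigma^{1-z}K)=\int(1+a)^{z-1}(1-a)^{-z}\,d\mu_W(a).$$

By (13), the curve $y_W$ determines $\mu_W$. So the main term of (21) depends on $W$ only through $y_W$. Let $G_i$ be the Majorana channel with curve $y_{W_i}$. By (19)–(21), for every $k_0$,
$$\big|I(W_1^{0^l}\boxplus W_2^{0^l})-I(G_1^{0^l}\boxplus G_2^{0^l})\big|\le O_{k_0}(2^{-l})+\sum_{k>k_0}\frac1{2k(2k-1)}.$$
The infimum of the right side over $k_0$ is a number $\varepsilon_l$ that tends to zero.

By (6) and (11), $G_i^0$ is again a Majorana channel, with each term $\mu_j$ split into two halves. It has the same curve as $G_i$. Lemma 2 therefore gives $I(G_1^{0^l}\boxplus G_2^{0^l})=\mathcal I(y_{W_1}y_{W_2})$, which proves the first bound. The second follows by taking for $W_2$ the noiseless channel, whose curve is $1$. ∎
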